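\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\kk}{\mathbf k}
\newcommand{\qq}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pneq}{P_{{\rm neq},\eta}}
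\newcommand{\nv}[1]{\|#1\|_{(v)}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Gaussian Concentration and Eigenstate Thermalization\\ in Periodic Free-Fermion Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ free fermions with nearest-neighbour hopping on
$(\ZZ/L\ZZ)^d$. In every energy eigenstate, the probability that the
fraction of particles in a region differs from its volume fraction by
more than $\eta$ is at most $2\exp(-c_dN\eta^2/L^{d-1})$. This holds for
all dimensions, side lengths, particle numbers and regions. The best
previous bound, due to Benoist, Jak\v si\'c, Pillet, Szczepanek and Vogel,
is of order $L^{d-1}/(N\eta^2)$. For boxes of fixed volume fraction, up to
half filling, we prove a lower bound with the same exponent up to
constants. The proof uses a differential inequality for tilted
eigenstates, and small random phases that remove all long resonances
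among roots of unity. The same phases show that the roots of unity form a
Sidon set in the discrete plane, which answers a question of Ramsey and
Graham.
\end{abstract}

\tableofcontents

\section{Introduction}
An energy eigenstate of a gas is in macroscopic equilibrium if a
measurement of the number of particles in a region is very likely to give
a value near the one predicted by the mean density. This paper determines
how unlikely the other outcomes are, in the worst eigenstate of free
fermions on a periodic cubic lattice. The many-body spectrum is highly
degenerate, and we allow every vector in every eigenspace.

Exponential bounds were known for special eigenstates.
Tasaki~\cite{Tasaki} proved one for the plane-wave Slater determinants of
a chain. These are all the eigenstates if the length is prime and a
suitable magnetic flux is added. Roos et al.~\cite{Roos} obtained
exponential bounds for the plane-wave eigenbasis in all dimensions, and
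for small random perturbations of the Hamiltonian.

For arbitrary eigenstates of the unperturbed model, the known bounds are
polynomial. Roos et al.\ obtained $32\log N/(N\eta^2)$ for intervals in a
chain of prime length. The method of Hara and Koike~\cite{HK} covers cubes
in all dimensions, with a logarithmic loss; see~\cite[Theorem~3.2]{BJPSV}.
The strongest result is that of Benoist, Jak\v si\'c, Pillet, Szczepanek
and Vogel~\cite{BJPSV}. Let $N_\Gamma$ count the particles in a set
$\Gamma\subset(\ZZ/L\ZZ)^d$, put $\mu=|\Gamma|/L^d$, and let $\Pneq$ be the
spectral projection for $|N_\Gamma/N-\mu|>\eta$. They bound the second
moment of $N_\Gamma-N\mu$ and deduce, for every normalized $N$-particle
eigenstate $\varphi$,
\begin{equation}\label{eq:old}
\|\Pneq\varphi\|^2\le\frac{C_d\,\mu(1-\mu)L^{d-1}}{N\eta^2}.
\end{equation}
They also show that \eqref{eq:old} is attained at the scale
$\eta\asymp(L^{d-1}/N)^{1/2}$. This leaves open the case of a fixed
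tolerance, where at positive density \eqref{eq:old} is of order $1/L$.

We prove, under the same hypotheses, that for $|\lambda|\le c_d$
\begin{equation}\label{eq:intro-cosh}
\bigl\langle\varphi,\cosh\bigl(\lambda(N_\Gamma-N\mu)\bigr)\varphi\bigr\rangle
\le\exp\bigl(C_d\lambda^2N\mu(1-\mu)L^{d-1}\bigr).
\end{equation}
The terms of order $\lambda^2$ give back the main theorem of~\cite{BJPSV}.
The full inequality gives
\begin{equation}\label{eq:intro-tail}
\|\Pneq\varphi\|^2\le2\exp\left(-\frac{c_dN\eta^2}{\mu(1-\mu)L^{d-1}+\eta}\right).
\end{equation}
At positive density and fixed $\eta$ this is $\e^{-cL}$. For a chain it is
$\e^{-cN}$, with no flux and no condition on $L$.

The exponent is optimal. For boxes of fixed volume fraction, all large
$N\le L^d/2$ and all $\eta$ below a constant, some eigenstate satisfies
\[
\|\Pneq\varphi\|^2\ge c\exp(-CN\eta^2/L^{d-1}).
\]
At positive density, the order $L$ of the exponent is exact for every
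region. In dimension $d\ge2$, the worst eigenstates therefore behave very
differently from plane-wave determinants, whose exponent has order $L^d$.

The proof has two parts. Suppose first that $\varphi$ is a joint
eigenvector of a family of conserved charges, each involving
$O(L^{d-1})$ momenta. The non-conserved part of a one-particle observable
is a sum of commutators with these charges. A multiplicative tilt of
$\varphi$ changes the charges only by explicit one-particle operators, and
this yields a differential inequality for the logarithm of the moment
generating function. The scheme is that of Herbst's argument and of
Chatterjee's version of Stein's method~\cite{Chatterjee}.

A general eigenstate need not be such a joint eigenvector, because
different sums of $L$th roots of unity can coincide. Mann's
theorem~\cite{Mann}, used in~\cite{BJPSV}, controls relations of bounded
length. An exponential moment involves relations of every length. We
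construct random phases that average all relations to zero, except those
generated by boundedly many small primes, and that are small in mean
square uniformly in $L$. The phases destroy the unwanted coherences of
$\varphi$, while their effect on the observable can be inverted. An
operator convexity inequality then reduces the problem to the first case.
This reduction is modelled on Rudin's proof of moment bounds for Sidon
sets~\cite{Rudin}.

Section~\ref{sec:model} fixes the notation and Section~\ref{sec:main}
contains the results. The random phases are constructed in
Section~\ref{sec:res}. The upper and lower bounds are proved in
Sections~\ref{sec:proof} and~\ref{sec:opt}. Section~\ref{sec:ext} treats
other observables, Dirichlet boundary conditions and time averages.
Appendix~\ref{app:sidon} contains the application to Sidon sets.

\section{The Periodic Free-Fermion Model}\label{sec:model}
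We write $c_d$ and $C_d$ for positive constants that depend on $d$ only
and may differ between occurrences. Let $L\ge2$, $\Lambda=(\ZZ/L\ZZ)^d$,
$0<N<L^d$, and
\[
V=L^d,\qquad M=L^{d-1},\qquad N_*=\min\{N,V-N\}.
\]
The space $\mathfrak h=\ell^2(\Lambda)$ has the orthonormal basis
$e_\kk(\mathbf x)=V^{-1/2}\e^{\i\kk\cdot\mathbf x}$, indexed by
$\kk\in K=K_{L,d}=(\frac{2\pi}L\ZZ/2\pi\ZZ)^d$. Matrix elements always refer
to this basis. The one-particle Hamiltonian is
\[
h_0e_\kk=\varepsilon(\kk)e_\kk,\qquad
\varepsilon(\kk)=-2\sum_{\nu=1}^d\cos k_\nu .
\]
A level set of $\varepsilon$ has at most $2M$ points, since $d-1$
coordinates leave at most two choices for the last one.

For an operator $x$ on $\mathfrak h$, let $\dG(x)$ and $x^{\wedge N}$ be its
additive and multiplicative second quantizations on
$\cH_N=\wedge^N\mathfrak h$. In terms of creation and annihilation
operators, $\dG(|f\rangle\langle g|)=a^*(f)a(g)$, and $\|a^*(f)\|=\|f\|$. We
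shall use the identities
\[
[\dG(x),\dG(y)]=\dG([x,y]),\qquad(\e^x)^{\wedge N}=\e^{\dG(x)},\qquad
T^{\wedge N}\dG(x)=\dG(TxT^{-1})T^{\wedge N}.
\]
For a unit vector $\psi\in\cH_N$, put
$\langle x\rangle_\psi=\langle\psi,\dG(x)\psi\rangle$. This is a positive
linear functional with $\langle1\rangle_\psi=N$.

The Hamiltonian is $H=\dG(h_0)$. The plane-wave determinants $\Psi_X$, with
$X\subset K$ and $|X|=N$, form an eigenbasis with energies
$\varepsilon(X)$. Here and below $f(X)=\sum_{\kk\in X}f(\kk)$. The word
\emph{eigenstate} means any normalized eigenvector of $H$ in $\cH_N$. The
\emph{zero-transfer part} $x_0$ of an operator $x$ is obtained by deleting
the entries $x_{\kk\qq}$ with $\varepsilon(\kk)\ne\varepsilon(\qq)$. For an
eigenstate $\varphi$ we have
$\langle x\rangle_\varphi=\langle x_0\rangle_\varphi$.

Given $\Gamma\subset\Lambda$, let $Q$ be the projection onto
$\ell^2(\Gamma)$, and set
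\[
N_\Gamma=\dG(Q),\qquad\mu=|\Gamma|/V,\qquad B_\Gamma=N_\Gamma-N\mu=\dG(Q-\mu).
\]
A \emph{box} is a product of $d$ intervals of $\ZZ/L\ZZ$.

Two norms will be needed. For $0<v\le1$ let
\[
\nv x=\max\Bigl\{\|x\|,\ v^{-1/2}\max_\kk\|xe_\kk\|,\ v^{-1/2}\max_\kk\|x^*e_\kk\|\Bigr\}.
\]
Then $\nv{x^*}=\nv x$ and $\nv{xy}\le\nv x\nv y$. For $m:K\times K\to\CC$,
let $(m\circ x)_{\kk\qq}=m(\kk,\qq)x_{\kk\qq}$ and
$\|m\|_{\rm S}=\sup_{\|x\|\le1}\|m\circ x\|$. This Schur multiplier norm is
submultiplicative for the pointwise product and dominates $\max|m|$. Hence
\begin{equation}\label{eq:schur1}
\nv{m\circ x}\le\|m\|_{\rm S}\nv x .
\end{equation}
On any measure space $(\Omega,\tau)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:schur2}
m(\kk,\qq)=\int_\Omega\alpha_\kk\beta_\qq\,\mathrm d\tau
\quad\Longrightarrow\quad
\|m\|_{\rm S}\le\max_\kk\|\alpha_\kk\|_{L^2}\,\max_\qq\|\beta_\qq\|_{L^2}.
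\end{equation}

\section{Main Results}\label{sec:main}
For comparison, we recall Theorem~3.3 of~\cite{BJPSV}. It is not used in
our proofs.

\begin{theorem}[Benoist et al.]\label{thm:old}
For all $L$, $N$ and $\Gamma$, every eigenstate satisfies
$\langle\varphi,B_\Gamma^2\varphi\rangle\le C_dN\mu(1-\mu)L^{d-1}$, and hence
\eqref{eq:old}.
\end{theorem}

Our main theorem extends this estimate to exponential moments.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are $c_d,C_d>0$ with the following property. For
all $L\ge2$, $0<N<L^d$ and $\Gamma\subset\Lambda$, every eigenstate
$\varphi$ satisfies
\begin{equation}\label{eq:main}
\langle\varphi,\cosh(\lambda B_\Gamma)\varphi\rangle
\le\exp\bigl(C_d\lambda^2N_*\mu(1-\mu)L^{d-1}\bigr),\qquad|\lambda|\le c_d,
\end{equation}
and, for every $t>0$,
\begin{equation}\label{eq:tail}
\|\one_{\{|B_\Gamma|>t\}}\varphi\|^2
\le2\exp\left(-\frac{c_dt^2}{N_*\mu(1-\mu)L^{d-1}+t}\right).
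\end{equation}
\end{theorem}

Letting $\lambda\to0$ in \eqref{eq:main} gives Theorem~\ref{thm:old}. Taking
$t=N\eta$ in \eqref{eq:tail} gives \eqref{eq:intro-tail}. The next result
provides the lower bounds.

\begin{theorem}\label{thm:lower}
Let $v=\mu(1-\mu)>0$.
\begin{enumerate}
\item[\rm(1)] Let $\Gamma$ be a box and $\beta=v/d$. If
$N_*\ge(24/\beta)^2$ and $0<t\le\beta N_*/12$, some eigenstate satisfies
\[
\|\one_{\{|B_\Gamma|>t\}}\varphi\|^2
\ge\exp\left(-\frac C{\beta^2}\Bigl(1+\frac{t^2}{N_*L^{d-1}}\Bigr)\right),
\]
where $C$ is an absolute constant.
\item[\rm(2)] Let $\Gamma$ be arbitrary. If $N_*\ge(8/v)^2$, some
eigenstate satisfies
\[
\|\one_{\{|B_\Gamma|>vN_*/2\}}\varphi\|^2\ge\frac34\Bigl(\frac v{8\pi d}\Bigr)^L .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
When $\mu$ stays away from $0$ and $1$, the two theorems determine the
exponent for boxes up to constant factors, simultaneously in $L$, $N$ and
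$t$. We do not determine its optimal dependence on $\mu$ as $\mu\to0$ or
$1$, nor on $d$. $\diamond$
\end{remark}

Theorem~\ref{thm:main} will follow from an estimate for general
one-particle observables.

\begin{theorem}\label{thm:general}
Let $0<v\le1$, let $b$ be self-adjoint with $\nv b\le1$, and let $\kappa$ be
the norm of $\dG(b_0)$ on $\cH_N$. Every eigenstate $\varphi$ satisfies
\[
\log\langle\varphi,\e^{\lambda\dG(b)}\varphi\rangle
\le\lambda\langle b\rangle_\varphi+C_d\lambda^2(NvL^{d-1}+\kappa^2),
\qquad|\lambda|\le c_d .
\]
\end{theorem}

The arithmetic part of the proof has a consequence in harmonic analysis.
A subset $E$ of a discrete abelian group is a \emph{Sidon set} if
$\sum|a_z|\le C\sup_\chi|\sum a_z\chi(z)|$ for all finitely supported
$(a_z)_{z\in E}$, where $\chi$ runs over the characters of the group.

\begin{theorem}\label{thm:sidon}
The set of all roots of unity is a Sidon set in the discrete additive
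group $\CC$.
\end{theorem}

Ramsey and Graham~\cite{RG1} proved this for the roots whose orders have
all their prime factors in a given set $P$ with $\sum_{p\in P}1/p<\infty$.
The general question is stated in~\cite[Section~1.1]{RG2}, and we know of
no earlier answer.

\section{Removing Long Resonances}\label{sec:res}
Let $U_s$ be the group of $s$th roots of unity and $\cO_s\subset\CC$ the ring
it generates. For a divisor $s$ of $L$, define
\[
\cR_s=\Bigl\{r\in\ZZ^{U_L}:\ \sum_{\zeta\in D}r_\zeta\zeta=0
\text{ for every coset $D$ of $U_s$ in $U_L$}\Bigr\}.
\]
Thus $\cR_L$ consists of all integer relations among the $L$th roots of
unity, and $\cR_s\subset\cR_{s'}$ when $s\mid s'$. We denote the standard
basis of $\ZZ^{U_L}$ by $(\one_\zeta)$.

\begin{theorem}\label{thm:phases}
For every $\delta>0$ there is $S<\infty$ such that every $L$ has a divisor
$s\le S$, and admits a random additive map $w:\ZZ^{U_L}\to\RR$, with
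\begin{enumerate}
\item[\rm(i)] $w(r)=0$ for $r\in\cR_s$;
\item[\rm(ii)] $\EE\,\e^{\i w(r)}=0$ for $r\in\cR_L\setminus\cR_s$;
\item[\rm(iii)] $\EE\,w(\one_\zeta)^2\le\delta^2$ for $\zeta\in U_L$.
\end{enumerate}
\end{theorem}

We use three standard consequences of the formula
$[\QQ(U_s):\QQ]=\phi(s)$, where $\phi$ is Euler's function.
\begin{enumerate}
\item[(F1)] If $s$ is square-free, multiplication identifies
$\bigotimes_{q\mid s}\cO_q$ with $\cO_s$. The product is over primes.
\item[(F2)] If the prime $p$ does not divide $s$ and $A_\omega\in\cO_s$, then
$\sum_{\omega\in U_p}A_\omega\omega=0$ exactly when all $A_\omega$ are equal.
\item[(F3)] If $L'$ is the product of the primes dividing $L$, then
$\cR_L=\cR_{L'}$. Indeed, the roots $\e^{2\pi\i j/L}$, $0\le j<L/L'$,
represent the cosets of $U_{L'}$ and are linearly independent over
$\QQ(U_{L'})$.
\end{enumerate}

\subsection{A random functional on cyclotomic integers}
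The following lemma samples a point of a Gram--Schmidt parallelepiped, the
fundamental domain used in Babai's lattice algorithm~\cite{Babai}. Tensor
product bases of cyclotomic rings are put to similar use in~\cite{LPR}.
For a prime $q$ put $h_q=\sum_{i=2}^{q-1}1/i$.

\begin{lemma}\label{lem:ell}
For square-free $s$ there is a random additive map $\ell:\cO_s\to\RR$ with
mean zero such that $\EE\,\e^{\i\ell(\alpha)}=0$ for all $\alpha\ne0$, and
\[
\EE\,\ell(\xi)^2=\frac{\pi^2}3\prod_{q\mid s}\Bigl(1+\frac{h_q}q\Bigr),\qquad\xi\in U_s .
\]
\end{lemma}

\begin{proof}
Let $q$ be prime. By listing its values on $U_q$, we identify an additive
map $\cO_q\to\RR$ with a vector of $\RR^q$ whose coordinates sum to zero.
With $\epsilon_1,\dots,\epsilon_q$ the standard basis, set
\[
f_i=\epsilon_i-\epsilon_{i+1},\qquad
g_i=\sum_{l=1}^i\frac li\,f_l=\frac{\epsilon_1+\dots+\epsilon_i}i-\epsilon_{i+1},
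\qquad1\le i<q .
\]
Then $\sum_i|g_i|^2=\sum_i(1+1/i)=q+h_q$.

By (F1), tensor products over the primes $q\mid s$ give additive maps
$f_\ii,g_\ii$ on $\cO_s$, labelled by multi-indices. For $s=1$ there is one
label, and both maps are the inclusion $\ZZ\subset\RR$. The $f_\ii$ are
integer-valued and form a basis of the real additive maps on $\cO_s$.
Moreover, $g_\ii-f_\ii$ is a combination of the $f_{\ii'}$ with $\ii'<\ii$ in
the coordinatewise order.

Take independent random variables $t_\ii$, uniform on $[-\pi,\pi]$, and
$\omega$, uniform on $U_s$. Define
\[
\ell(\alpha)=\sum_\ii t_\ii\,g_\ii(\omega\alpha).
\]
Given $\alpha\ne0$ and $\omega$, choose a minimal $\ii$ with
$f_\ii(\omega\alpha)\ne0$. Then $g_\ii(\omega\alpha)=f_\ii(\omega\alpha)$ is a
nonzero integer, so the average of $\e^{\i\ell(\alpha)}$ over $t_\ii$
vanishes. Finally, for $\xi\in U_s$,
\[
\EE\,\ell(\xi)^2=\frac{\pi^2}{3s}\sum_\ii\sum_{\omega\in U_s}g_\ii(\omega)^2
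=\frac{\pi^2}{3s}\prod_{q\mid s}(q+h_q).\qedhere
\]
\end{proof}

\subsection{The random phases}
\begin{proof}[Proof of Theorem~\ref{thm:phases}]
We treat the large prime divisors of $L$ one at a time. The letters $p,q$
denote primes.

\smallskip\noindent\emph{A convergent series.}
Let $\Pi_p=\prod_{q<p}(1+h_q/q)$, and let $\gamma<1$ be Euler's constant.
We have $h_q\le\log q-(1-\gamma)$. Mertens' estimates
$\sum_{q<p}(\log q)/q=\log p+O(1)$ and $\sum_{q<p}1/q=\log\log p+O(1)$
therefore give $\Pi_p\le Cp(\log p)^{\gamma-1}$. Hence
\[
\sum_p\frac{\Pi_p}{p^2}\le C\sum_p\frac1{p(\log p)^{1-\gamma}}<\infty .
\]
Choose $y$ with $\frac{\pi^2}3\sum_{p>y}\Pi_p/p^2\le\delta^2$. Let $S$ be the
product of all primes up to $y$, and $s$ the product of those that divide
$L$.

\smallskip\noindent\emph{One prime.}
Let $p>y$ divide $L$, and let $s_p$ be the product of the prime divisors of
$L$ below $p$. Choose a point $\theta_D$ in each coset $D$ of $U_{ps_p}$,
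and put
\[
A_{D,\omega}(r)=\sum_{\xi\in U_{s_p}}r_{\theta_D\omega\xi}\,\xi\in\cO_{s_p},
\qquad\omega\in U_p .
\]
Then $r\in\cR_{s_p}$ exactly when all $A_{D,\omega}(r)$ vanish. By (F2),
$r\in\cR_{ps_p}$ exactly when, for each $D$, $A_{D,\omega}(r)$ has a value
$A_D(r)$ independent of $\omega$. Take independent copies $\ell_D$ of the
map in Lemma~\ref{lem:ell} for $\cO_{s_p}$, and set
\[
w_p(r)=\frac1p\sum_D\sum_{\omega\in U_p}\ell_D\bigl(A_{D,\omega}(r)\bigr).
\]
This map vanishes on $\cR_{s_p}\supset\cR_s$. If
$r\in\cR_{ps_p}\setminus\cR_{s_p}$, then $w_p(r)=\sum_D\ell_D(A_D(r))$ with
some $A_D(r)\ne0$, so $\EE\,\e^{\i w_p(r)}=0$. For $r=\one_\zeta$, exactly one
$A_{D,\omega}(r)$ is nonzero, and it lies in $U_{s_p}$. Thus
$w_p(\one_\zeta)$ has mean zero and variance at most $\pi^2\Pi_p/(3p^2)$.

\smallskip\noindent\emph{All primes.}
Take the $w_p$ independent and let $w=\sum_{p>y,\,p\mid L}w_p$. Property (i)
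is clear. Property (iii) holds because variances add. By (F3), each
$r\in\cR_L\setminus\cR_s$ lies in $\cR_{ps_p}\setminus\cR_{s_p}$ for some
$p>y$ dividing $L$. The corresponding factor of
$\EE\,\e^{\i w(r)}=\prod_p\EE\,\e^{\i w_p(r)}$ is zero, which proves (ii).
\end{proof}

\subsection{Conserved charges}
We now translate Theorem~\ref{thm:phases} to momentum space.

\begin{proposition}\label{prop:charges}
There are a finite family $n=(n_j)$ of functions $K\to\ZZ$, and a random
function $\vartheta:K\to\RR$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $\sum_jn_j(\kk)^2\le C_d$ for all $\kk$, and the support of
each $n_j$ has at most $C_dM$ points.
\item[\rm(b)] Let $X,Y\subset K$. If $n(X)=n(Y)$, then
$\varepsilon(X)=\varepsilon(Y)$ and $\vartheta(X)=\vartheta(Y)$. If
$\varepsilon(X)=\varepsilon(Y)$ but $n(X)\ne n(Y)$, then
$\EE\,\e^{\i(\vartheta(X)-\vartheta(Y))}=0$.
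\item[\rm(c)] The function
$m(\kk,\qq)=\EE\,\e^{\i(\vartheta(\kk)-\vartheta(\qq))}$ satisfies
$\|m-1\|_{\rm S}\le1/2$.
\item[\rm(d)] $n(\kk)=n(\qq)$ if and only if
$\varepsilon(\kk)=\varepsilon(\qq)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:phases} with $\delta=1/(8d)$, so that $s\le C_d$. Put
\[
r(\kk)=\sum_{\nu=1}^d\bigl(\one_{\e^{\i k_\nu}}+\one_{\e^{-\i k_\nu}}\bigr),
\qquad\vartheta(\kk)=w(r(\kk)).
\]
Then $\varepsilon(\kk)=-\sum_\zeta r_\zeta(\kk)\zeta$. Fix a $\ZZ$-basis of
$\cO_s$ depending only on $s$, and a point $\theta_D$ in each coset $D$ of
$U_s$. For $j=(D,i)$, let $n_j(\kk)$ be the $i$th coordinate of
$\theta_D^{-1}\sum_{\zeta\in D}r_\zeta(\kk)\zeta\in\cO_s$.

This element is a sum of at most $2d$ members of $U_s$, and it is nonzero
for at most $2d$ cosets $D$. For given $D$ it is nonzero only if some
$\e^{\pm\i k_\nu}$ lies in $D$, which leaves at most $2dsM$ momenta. This
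proves (a).

The equalities $n(X)=n(Y)$ and $\varepsilon(X)=\varepsilon(Y)$ mean that
$r(X)-r(Y)$ belongs to $\cR_s$ and to $\cR_L$, respectively. So (b) follows
from (i) and (ii).

By (iii), $\|\e^{\pm\i\vartheta(\kk)}-1\|_{L^2}\le2d\delta=1/4$. Applying
\eqref{eq:schur2} to both terms of
\[
m(\kk,\qq)-1=\EE\bigl[(\e^{\i\vartheta(\kk)}-1)\e^{-\i\vartheta(\qq)}\bigr]
+\EE\bigl[\e^{-\i\vartheta(\qq)}-1\bigr]
\]
gives (c). In particular $m$ never vanishes, so (d) follows from (b) for
one-point sets.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
We regard each $n_j$ as a diagonal operator on $\mathfrak h$, and call
$\dG(n_j)$ a charge. Fix $0<v\le1$ and write
\[
\sigma^2=NvM,\qquad W_\psi=\sup_{\nv z\le1}\langle z^*z\rangle_\psi\le N .
\]

\subsection{Square function estimates}
\begin{lemma}\label{lem:square}
For every unit vector $\psi\in\cH_N$ and all one-particle operators $x,y$,
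\begin{align}
\sum_j\|\dG(xn_jy)\psi\|^2&\le C_d\,\sigma^2\nv x^2\|y\|^2,\label{eq:sq1}\\
\sum_j\|\dG(n_jx)\psi\|^2&\le C_d(\sigma^2+W_\psi)\nv x^2.\label{eq:sq2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\nv x=1$. The sum
$\dG(xn_jy)=\sum_\kk n_j(\kk)\,a^*(xe_\kk)\,a(y^*e_\kk)$ has at most $C_dM$
nonzero terms, and $\|a^*(xe_\kk)\|^2\le v$. By the Cauchy--Schwarz
inequality and Proposition~\ref{prop:charges}(a),
\[
\sum_j\|\dG(xn_jy)\psi\|^2
\le C_dMv\sum_\kk\sum_jn_j(\kk)^2\|a(y^*e_\kk)\psi\|^2
\le C_dMv\,\langle y^*y\rangle_\psi .
\]
This gives \eqref{eq:sq1}. Next, for any operator $z$,
\[
\|\dG(z)\psi\|^2=\|\dG(z^*)\psi\|^2+\langle z^*z-zz^*\rangle_\psi
\le\|\dG(z^*)\psi\|^2+\langle z^*z\rangle_\psi .
\]
Take $z=n_jx$ and sum over $j$. The first terms are controlled by
\eqref{eq:sq1}, and the second by $\sum_jx^*n_j^2x\le C_dx^*x$.
\end{proof}

\subsection{Joint eigenvectors of the charges}
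In this subsection $\varphi\in\cH_N$ is a unit vector with
$\dG(n_j)\varphi=\alpha_j\varphi$ for all $j$. By
Proposition~\ref{prop:charges}(b), it is an eigenstate. Let $g$ be
self-adjoint with $\nv g\le1$. For $0\le\lambda\le1/2$ define
\[
T=(1-\lambda g)^{-1/2},\qquad
Z(\lambda)=\bigl\langle\varphi,((1-\lambda g)^{-1})^{\wedge N}\varphi\bigr\rangle,\qquad
\psi=Z(\lambda)^{-1/2}\,T^{\wedge N}\varphi .
\]

\begin{lemma}\label{lem:tilt}
If $0\le\lambda\le c_d$, then $W_\psi\le C_d\sigma^2$, and
$|\langle x-x_0\rangle_\psi|\le C_d\lambda\sigma^2$ whenever $\nv x\le1$.
\end{lemma}

\begin{proof}
\emph{The charges in the tilted state.}
We have $\dG(Tn_jT^{-1})\psi=\alpha_j\psi$. Therefore
\[
\chi_j:=(\dG(n_j)-\alpha_j)\psi
=-\dG\bigl((T-1)n_jT^{-1}\bigr)\psi-\dG\bigl(n_j(T^{-1}-1)\bigr)\psi .
\]
Since $|(1-t)^{\pm1/2}-1|\le|t|$ for $|t|\le1/2$, we have
$(T^{\pm1}-1)^2\le\lambda^2g^2$, and so $\nv{T^{\pm1}-1}\le\lambda$. Also
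$\|T^{-1}\|\le2$. Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:chi}
\sum_j\|\chi_j\|^2\le C_d\lambda^2(\sigma^2+W_\psi).
\end{equation}

\smallskip\noindent\emph{Commutators.}
Let $D(\kk,\qq)=\sum_j(n_j(\kk)-n_j(\qq))^2$. By
Proposition~\ref{prop:charges}(a), its values are integers in $[0,C_d]$.
Expanding the square and using \eqref{eq:schur2} shows that
$\|D\|_{\rm S}\le C_d$. Choose a polynomial $p$, depending only on $d$, with
$p(0)=0$ and $p(i)=1/i$ for the positive integers $i$ in that range. Then
$\|p(D)\|_{\rm S}\le C_d$.

Let $\nv x\le1$. By \eqref{eq:schur1}, $\tilde x=p(D)\circ x$ satisfies
$\nv{\tilde x}\le C_d$. By Proposition~\ref{prop:charges}(d),
\[
x-x_0=D\circ\tilde x=\sum_j[y_j,n_j],\qquad y_j=\tilde xn_j-n_j\tilde x .
\]
Subtracting the real number $\alpha_j$ from $\dG(n_j)$ does not change a
commutator. Hence
\[
\langle x-x_0\rangle_\psi
=\sum_j\Bigl(\langle\dG(y_j^*)\psi,\chi_j\rangle-\langle\chi_j,\dG(y_j)\psi\rangle\Bigr).
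\]
By Lemma~\ref{lem:square},
$\sum_j(\|\dG(y_j)\psi\|^2+\|\dG(y_j^*)\psi\|^2)\le C_d(\sigma^2+W_\psi)$.
Together with \eqref{eq:chi}, this yields
\begin{equation}\label{eq:boot}
|\langle x-x_0\rangle_\psi|\le C_d\lambda(\sigma^2+W_\psi).
\end{equation}

\smallskip\noindent\emph{Closing the estimate.}
Take $x=z^*z$ with $\nv z\le1$, so that $\nv x\le1$. The matrix $x_0$ is
positive and block diagonal. Its blocks have size at most $2M$, and its
diagonal entries $\|ze_\kk\|^2$ are at most $v$. Bounding each block by its
trace gives $x_0\le2Mv$, so $\langle x_0\rangle_\psi\le2\sigma^2$. Taking the
supremum over $z$ in \eqref{eq:boot}, we obtain
\[
W_\psi\le2\sigma^2+C_d\lambda(\sigma^2+W_\psi).
\]
For $\lambda\le c_d$ this implies $W_\psi\le C_d\sigma^2$. The second claim
now follows from \eqref{eq:boot}.
\end{proof}

\begin{proposition}\label{prop:joint}
Let $\kappa$ be the norm of $\dG(g_0)$ on $\cH_N$. For $0\le\lambda\le c_d$,
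\[
\log Z(\lambda)\le\lambda\langle g_0\rangle_\varphi+C_d\lambda^2(\sigma^2+\kappa^2).
\]
\end{proposition}

\begin{proof}
Put $G(\lambda)=\log Z(\lambda)-\lambda\langle g_0\rangle_\varphi$. Since
$\log T\ge\lambda g/2$ and
$\langle g\rangle_\varphi=\langle g_0\rangle_\varphi$, Jensen's inequality
gives
\[
\langle\varphi,\psi\rangle
=Z(\lambda)^{-1/2}\langle\varphi,\e^{\dG(\log T)}\varphi\rangle\ge\e^{-G(\lambda)/2}.
\]
Hence $G\ge0$ and $\|\psi-\varphi\|^2\le2(1-\e^{-G/2})\le G$. Next,
\[
(\log Z)'(\lambda)=\langle g(1-\lambda g)^{-1}\rangle_\psi
\le\langle g\rangle_\psi+2\lambda\langle g^2\rangle_\psi
\le\langle g_0\rangle_\psi+C_d\lambda\sigma^2
\]
by Lemma~\ref{lem:tilt}. As
$|\langle g_0\rangle_\psi-\langle g_0\rangle_\varphi|\le2\kappa\|\psi-\varphi\|$,
it follows that
\[
G'(\lambda)\le2\kappa\sqrt{G(\lambda)}+C_d\lambda\sigma^2,\qquad G(0)=0 .
\]
Let $\bar G=\max_{[0,\lambda]}G$. Integration gives
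\[
\bar G\le2\kappa\lambda\sqrt{\bar G}+C_d\lambda^2\sigma^2
\le\tfrac12\bar G+2\kappa^2\lambda^2+C_d\lambda^2\sigma^2,
\]
and the claim follows.
\end{proof}

\subsection{Arbitrary eigenstates}
The following is a case of a convexity theorem of Ando~\cite{Ando}. We
include a short proof.

\begin{lemma}\label{lem:convex}
Let $A$ be a random self-adjoint operator on $\mathfrak h$ with
$1/2\le A\le3/2$, and let $\bar A=\EE A$. Then
$(\bar A^{-1})^{\wedge N}\le\EE\,(A^{-1})^{\wedge N}$.
\end{lemma}

\begin{proof}
The operator $Y=\bar A^{-1/2}A\bar A^{-1/2}$ has mean $1$, and
\[
(Y^{-1})^{\wedge N}=\e^{-\dG(\log Y)}\ge1-\dG(\log Y)\ge1-\dG(Y-1).
\]
Take expectations and multiply on both sides by
$(\bar A^{-1/2})^{\wedge N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Replacing $b$ by $-b$ if necessary, we assume $0\le\lambda\le c_d$. Let
$\vartheta$ and $m$ be as in Proposition~\ref{prop:charges}. A Neumann series
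gives $\|1/m\|_{\rm S}\le2$. The operator $\tilde b=(1/m)\circ b$ is thus
self-adjoint with $\nv{\tilde b}\le2$. By parts (b) and (d), $m=1$ on the
zero-transfer entries, so $\tilde b_0=b_0$.

Define the random unitaries $ue_\kk=\e^{\i\vartheta(\kk)}e_\kk$ and
$\mathcal U=u^{\wedge N}$. Then $\EE\,u\tilde bu^*=m\circ\tilde b=b$. Using
$\e^t\le(1-t)^{-1}$, and then Lemma~\ref{lem:convex} with
$A=1-\lambda u\tilde bu^*$, we get
\begin{equation}\label{eq:transfer}
\e^{\lambda\dG(b)}\le((1-\lambda b)^{-1})^{\wedge N}
\le\EE\;\mathcal U\,((1-\lambda\tilde b)^{-1})^{\wedge N}\,\mathcal U^* .
\end{equation}

Write $\varphi=\sum_\alpha\sqrt{p_\alpha}\,\varphi_\alpha$, where the
$\varphi_\alpha$ are normalized joint eigenvectors of the charges with
distinct joint eigenvalues $\alpha$. All determinants $\Psi_X$ occurring in
$\varphi$ have the same energy, and
$\mathcal U\Psi_X=\e^{\i\vartheta(X)}\Psi_X$. So
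Proposition~\ref{prop:charges}(b) gives
\[
\EE\;\mathcal U^*|\varphi\rangle\langle\varphi|\,\mathcal U
=\sum_\alpha p_\alpha|\varphi_\alpha\rangle\langle\varphi_\alpha| .
\]
Take the expectation of \eqref{eq:transfer} in $\varphi$. Apply
Proposition~\ref{prop:joint} to each $\varphi_\alpha$, with $g=\tilde b/2$
and with $2\lambda$ in place of $\lambda$. The result is
\[
\langle\varphi,\e^{\lambda\dG(b)}\varphi\rangle
\le\e^{C_d\lambda^2(\sigma^2+\kappa^2)}\sum_\alpha p_\alpha
\e^{\lambda\langle b_0\rangle_{\varphi_\alpha}} .
\]
The numbers $\langle b_0\rangle_{\varphi_\alpha}$ lie in $[-\kappa,\kappa]$.
Since $b_0$ commutes with every $n_j$, their weighted mean is
$\langle b_0\rangle_\varphi=\langle b\rangle_\varphi$. By Hoeffding's lemma,
the last sum is at most
$\exp(\lambda\langle b\rangle_\varphi+\lambda^2\kappa^2/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The particle--hole transformation is a unitary from $\cH_N$ to $\cH_{V-N}$
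that changes the signs of $H$ and $B_\Gamma$. We may therefore assume
$N=N_*$. We may also assume $v=\mu(1-\mu)>0$, since otherwise $B_\Gamma=0$.

Let $b=Q-\mu$. As $Q_{\kk\kk}=\mu$, we have $\|be_\kk\|^2=v$, and so
$\nv b\le1$. We bound $\kappa$ as in~\cite[Lemma~5.2]{BJPSV}. The entry
$b_{\qq+\mathbf r,\qq}$ depends only on $\mathbf r$, vanishes for
$\mathbf r=0$, and satisfies $\sum_{\mathbf r}|b_{\qq+\mathbf r,\qq}|^2=v$. If
$r_\nu\ne0$ and the coordinates of $\qq$ other than $q_\nu$ are fixed, the
equation $\varepsilon(\qq+\mathbf r)=\varepsilon(\qq)$ prescribes
$\sin(q_\nu+r_\nu/2)$. So it has at most $2M$ solutions $\qq$ in all, and
$\|b_0\|_{\rm HS}^2\le2Mv$. Each eigenvalue of $\dG(b_0)$ is a sum of $N$
entries, with distinct indices, from the list of eigenvalues of $b_0$.
Hence
\begin{equation}\label{eq:kappa}
\kappa^2\le N\|b_0\|_{\rm HS}^2\le2\sigma^2 .
\end{equation}
Since $|\langle b\rangle_\varphi|\le\kappa$, Theorem~\ref{thm:general} for
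$\pm\lambda$ gives
\[
\langle\varphi,\cosh(\lambda B_\Gamma)\varphi\rangle
\le\cosh(\lambda\kappa)\,\e^{C_d\lambda^2\sigma^2}.
\]
Now \eqref{eq:main} follows from $\cosh t\le\e^{t^2/2}$. By Markov's
inequality, the left side of \eqref{eq:tail} is at most
$2\exp(-\lambda t+C_d\lambda^2\sigma^2)$ for $0\le\lambda\le c_d$. The choice
$\lambda=t/(2C_d\sigma^2+t/c_d)$ makes the exponent at most $-\lambda t/2$,
which proves \eqref{eq:tail}.
\end{proof}

\section{Optimality}\label{sec:opt}
We follow the idea of~\cite[Section~6]{BJPSV}, where an invariant mixture
of Slater determinants is used to produce an eigenstate with large
fluctuations. Here the mixture is adapted to a given region, and we
estimate its tail far beyond the scale of the variance.

Let $\Psi$ be a random Slater determinant whose law, modulo phases, is
invariant under $\e^{-\i tH}$. The density matrix
$\EE|\Psi\rangle\langle\Psi|$ commutes with $H$ and so is a mixture of
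eigenstates. If $P$ projects onto the orbitals of $\Psi$, the variance of
$N_\Gamma$ in $\Psi$ equals $\|(1-P)QP\|_{\rm HS}^2\le N_*$. By Chebyshev's
inequality, some eigenstate $\varphi$ therefore satisfies
\begin{equation}\label{eq:select}
\|\one_{\{B_\Gamma>t\}}\varphi\|^2
\ge\frac34\,\PP\Bigl(\langle\Psi,B_\Gamma\Psi\rangle\ge t+2\sqrt{N_*}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) Let the shortest side of $\Gamma$ have length $l$ and lie in the first
direction. Write momenta as $(p,\uu)$ with $p\in K_{L,1}$. The entry of $Q$
between $(p,\uu)$ and $(p+2\pi/L,\uu)$ is a constant $\beta'\e^{\i\alpha}$,
where
\[
\beta'=\mu\,\frac{\sin(\pi l/L)}{l\sin(\pi/L)}
\ge\mu\Bigl(1-\frac lL\Bigr)\ge\mu(1-\mu^{1/d})\ge\beta .
\]
We used $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$.

Put $M'=\min\{M,N_*\}$ and $R=\lfloor N_*/M'\rfloor$. Then
$N_*/2\le RM'\le N_*$ and $R\le L/2$. Fix a set of $M'$ transverse momenta
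$\uu$, and let $\theta_0,\dots,\theta_{R-1}$ be independent uniform angles.
Occupy the $RM'$ orthonormal orbitals
\[
2^{-1/2}\bigl(e_{(4\pi j/L,\uu)}+\e^{\i(\theta_j-\alpha)}e_{((4j+2)\pi/L,\uu)}\bigr),
\qquad0\le j<R .
\]
Place the other $N-RM'$ particles in fixed plane waves not used above.
There is room for them because $RM'\le V-N$. Up to a phase, time evolution
shifts each $\theta_j$ by an amount independent of $\uu$. The resulting
determinant $\Psi$ thus has an invariant law, and
\[
\langle\Psi,B_\Gamma\Psi\rangle=\beta'M'\sum_j\cos\theta_j .
\]

A sum $\Sigma$ of $k$ of these cosines is symmetric, with
$\EE\Sigma^2=k/2$ and $\EE\Sigma^4\le3k^2/4$. The Paley--Zygmund inequality
gives $\PP(\Sigma\ge\sqrt k/2)\ge1/24$. For an integer $1\le h\le R$, split
the indices into $h$ groups of size at least $R/(2h)$. By independence,
\[
\PP\Bigl(\sum_j\cos\theta_j\ge\sqrt{Rh/8}\Bigr)\ge24^{-h}.
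\]
Take $\tau=(t+2\sqrt{N_*})/\beta$ and $h=\lceil8\tau^2/(RM'^2)\rceil$. The
hypotheses give $\tau\le N_*/6$, so $h\le R$. The probability in
\eqref{eq:select} is then at least $24^{-h}$. If $N_*\le M$, then $h=R=1$.
Otherwise $RM'^2\ge N_*M/2$, and
\[
h\le1+\frac{16\tau^2}{N_*M}\le1+\frac{32t^2+128N_*}{\beta^2N_*M}.
\]
This proves (1).

(2) Let $P$ project onto $N$ sites, of which $\min\{N,|\Gamma|\}$ lie in
$\Gamma$. Then
\[
\tr(QP)-N\mu=\min\{N(1-\mu),(V-N)\mu\}\ge vN_* .
\]
Take independent uniform angles $\theta_p\in[-\pi,\pi]$, $p\in K_{L,1}$, and
set $ue_\kk=\exp(\i\sum_\nu\theta_{k_\nu})e_\kk$. Let $\Psi$ be the
determinant with projection $uPu^*$. Its law is invariant, because time
evolution shifts each $\theta_p$ by a constant.

With probability $(v/(8\pi d))^L$, all $|\theta_p|$ are at most $v/(8d)$, and
then $\|u-1\|\le v/8$. The trace norm of $uPu^*-P$ is at most
$2\|u-1\|N_*$, as one sees by using either $P$ or $1-P$. On this event,
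\[
\langle\Psi,B_\Gamma\Psi\rangle\ge\tfrac34vN_*\ge\tfrac12vN_*+2\sqrt{N_*},
\]
and \eqref{eq:select} proves (2).
\end{proof}

\section{Extensions}\label{sec:ext}
\subsection{Quadratic observables and Dirichlet boundary conditions}
\begin{corollary}\label{cor:quad}
Let $g$ be self-adjoint with $\|g\|\le A$ and
$\|g_0\|_{\rm HS}^2\le A^2L^{d-1}$. Let $\alpha\in[-A,A]$ and
$\mathcal A=\dG(g+\alpha h_0)$. For every eigenstate $\varphi$ of energy $E$
and every $\eta>0$,
\[
\|\one_{\{|\mathcal A-\alpha E|>N\eta\}}\varphi\|^2
\le2\exp\Bigl(-\frac{c_dN\eta^2}{A^2L^{d-1}}\Bigr).
\]
\end{corollary}

\begin{proof}
By scaling, take $A=1$. For $|\lambda|\le1$, Taylor expansion gives
\[
\e^{-\lambda\alpha h_0/2}\,\e^{\lambda(g+\alpha h_0)}\,\e^{-\lambda\alpha h_0/2}
\le\e^{C_d\lambda^2}\e^{\lambda g}.
\]
The map $x\mapsto x^{\wedge N}$ is monotone on positive operators, so
\[
\langle\varphi,\e^{\lambda(\mathcal A-\alpha E)}\varphi\rangle
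\le\e^{C_d\lambda^2N}\langle\varphi,\e^{\lambda\dG(g)}\varphi\rangle .
\]
Apply Theorem~\ref{thm:general} with $v=1$. The first inequality in
\eqref{eq:kappa} gives $\kappa^2\le NM$. As in the proof of
Theorem~\ref{thm:main}, we obtain the bound $2\exp(-c_dN\eta^2/(M+\eta))$.
This suffices, since the projection is zero for $\eta>1+4d$.
\end{proof}

The energy $H_\Gamma=\dG(h_\Gamma)$ of the bonds inside a cube is an
example. If $\alpha$ is the fraction of all bonds that lie inside the cube,
then $g=h_\Gamma-\alpha h_0$ satisfies $\|g\|\le4d$ and
$\|g_0\|_{\rm HS}^2\le8d^2L^{d-1}$, by the proof
of~\cite[Theorem~7.4]{BJPSV}.

A second example is the particle number under Dirichlet boundary
conditions on $\{1,\dots,L\}^d$. Odd reflection gives an isometry $J$ into
the one-particle space of the torus of side $2(L+1)$, and $J$ intertwines
the two Hamiltonians. The operator $g=J(Q-\mu)J^*$ has norm at most $1$,
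and $\|g_0\|_{\rm HS}^2\le C_dL^{d-1}$ by the proof
of~\cite[Theorem~7.1]{BJPSV}. The isometry $J^{\wedge N}$ maps eigenstates to
eigenstates and intertwines $N_\Gamma-N\mu$ with $\dG(g)$. Hence every
Dirichlet eigenstate also satisfies
$\|\Pneq\varphi\|^2\le2\exp(-c_dN\eta^2/L^{d-1})$.

\subsection{Time averages of the density profile}
An exponential bound allows all boxes to be controlled at once. Let
$\widehat P_\eta$ project onto the position configurations in which
$|N_\Gamma/N-|\Gamma|/V|>\eta$ for at least one box $\Gamma$.

\begin{corollary}
For every unit vector $\psi\in\cH_N$ and every $0<\eta\le1$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|\widehat P_\eta\e^{-\i tH}\psi\|^2\,\mathrm dt
\le2L^{2d}\exp\Bigl(-\frac{c_dN\eta^2}{L^{d-1}}\Bigr).
\]
\end{corollary}

\begin{proof}
The limit equals $\sum_E\|\widehat P_\eta\psi_E\|^2$, where the $\psi_E$ are
the components of $\psi$ in the eigenspaces of $H$. There are at most
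$L^{2d}$ boxes, and their number operators commute. Apply
\eqref{eq:intro-tail} and a union bound to each component.
\end{proof}

At positive density and fixed $\eta$, the nonequilibrium probability is
therefore at most $\e^{-cL}$ for large $L$, outside a set of times of upper
density at most $\e^{-cL}$. This concerns infinite time averages only. For
equilibration on finite time windows, see~\cite{HK}.

\appendix
\section{The roots of unity form a Sidon set}\label{app:sidon}
We use Pisier's criterion~\cite{Pisier}. A subset $E$ of a discrete abelian
group is a Sidon set if there is $C<\infty$ such that
\[
\Bigl\|\sum_{z\in E}a_z\chi(z)\Bigr\|_{L^p}\le C\sqrt p\,\Bigl(\sum_z|a_z|^2\Bigr)^{1/2}
\]
for all $p\ge2$ and all finitely supported $(a_z)$. Here $\chi$ is a
Haar-distributed character.

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
Choose $L$ such that $(a_\zeta)$ is supported in $U_L$. Apply
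Theorem~\ref{thm:phases} with $\delta=1/2$, taking $w$ independent of $\chi$.
Set $Z_\zeta=\chi(\zeta)\e^{\i w(\one_\zeta)}$ and
$m_\zeta=\EE\,\e^{\i w(\one_\zeta)}$. By (iii), $|m_\zeta|\ge1/2$. Since
$\EE[Z_\zeta\mid\chi]=m_\zeta\chi(\zeta)$, Jensen's inequality gives
\[
\Bigl\|\sum_\zeta a_\zeta\chi(\zeta)\Bigr\|_{L^p}
\le\Bigl\|\sum_\zeta\frac{a_\zeta}{m_\zeta}Z_\zeta\Bigr\|_{L^p}.
\]
For $r\in\ZZ^{U_L}$, orthogonality of characters and (i), (ii) show that
$\EE\prod_\zeta Z_\zeta^{r_\zeta}$ is $1$ if $r\in\cR_s$ and $0$ otherwise.

Partition $U_L$ into $s$ sets, each meeting every coset of $U_s$ once. None
of these sets supports a nonzero element of $\cR_s$. Within each set, the
$Z_\zeta$ are therefore independent and uniform on the unit circle.
Khintchine's inequality on each set, followed by the triangle and
Cauchy--Schwarz inequalities, bounds the right side by
$C\sqrt{Sp}\,(\sum|a_\zeta|^2)^{1/2}$. Since $S$ does not depend on $L$,
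Pisier's criterion applies.
\end{proof}

\end{document}
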